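\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\val}{\mathsf{val}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\Shown}{\mathsf{Shown}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Rule}{\mathsf{Rule}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Claim}{\mathsf{Claim}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\calD}{\mathcal{D}}

\title{A Dichotomy for Width Measures\\ under Unbounded Quantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the width measures of the primal graph for which quantified Boolean formulas (QBF) are tractable with no bound on quantifier alternation. The classification covers every measure that does not grow when a vertex is deleted and stays bounded when a vertex is added. If deleting $k$ variables leaves components with at most two variables, then for fixed $k$ evaluation takes linear time, and formulas with free variables have OBDD of polynomial size. In contrast, every QBF can be rewritten in polynomial time so that deleting a constant number of variables leaves paths on at most three variables. Hence every measure either is covered by our algorithm or gives, at a constant value, PSPACE-completeness and exponential lower bounds for DNNF. We also show that for treedepth $d$ and $\ell$ quantifier blocks the cost of evaluation is a tower of height $\Theta(\min(d,\ell))$, unless $\mathsf{P}=\mathsf{NP}$.
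\end{abstract}

\section{Introduction}

Bounded treewidth makes satisfiability and model counting easy, and this survives a bounded amount of quantification. Chen~\cite{Chen04} showed that QBF is fixed-parameter tractable in the treewidth $k$ together with the number $\ell$ of quantifier blocks. Capelli and Mengel~\cite{CM18} explained this through knowledge compilation: each block costs one exponential in the width of a structured d-DNNF, so quantified formulas can be compiled and their models counted. The resulting tower of exponentials cannot be avoided under standard assumptions~\cite{PV06,FHP20}, and when $\ell$ is unbounded, QBF is PSPACE-complete at constant pathwidth~\cite{AO14}. On the other hand, the vertex cover number alone suffices for tractability~\cite{LM17}.

Fichte et al.~\cite{FGHSO23} asked where the boundary between these two behaviors lies. They singled out treedepth and feedback vertex number of the primal graph as the main cases; see also~\cite{EMPS24}. As a first step they studied formulas with a small \emph{hub}, that is, a set of variables whose deletion leaves small components, and gave algorithms under additional restrictions on the components.

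In this paper, we locate the boundary for all width measures at once. We only require that a measure does not grow under vertex deletion and stays bounded when a vertex is added. Among these measures there turns out to be a most general tractable one, namely \emph{the number of variables that must be deleted to leave components with at most two variables}. Theorem~\ref{thm:dichotomy} gives the following alternative.
\begin{itemize}
\item If bounding a measure bounds this number, then QBF is fixed-parameter tractable in the measure. At every fixed value, quantified formulas can also be compiled into OBDD in polynomial time.
\item For every other measure, QBF is PSPACE-complete at some constant value. At that value there are also, unconditionally, formulas that require DNNF of exponential size.
\end{itemize}
Which case applies can be read off from four families of graphs. For example, treedepth, feedback vertex number, vertex integrity and the deletion distances to linear forests, star forests and cluster graphs all fall into the second case.

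Each side needs a new argument. Earlier reductions use alternation to shrink a separator step by step~\cite{PV06,AO14,FHP20,FGHSO23}. In this way Eriksson et al.~\cite{ELOOPR26} obtain hard formulas with a constant-size backdoor to 2-CNF, but the components behind the backdoor grow with each step. We have only three variables per component, so we store addresses in the \emph{order of the quantifiers}. A relay protocol then lets the universal player force his opponent to point at any clause he chooses. On the algorithmic side, we eliminate the quantifiers one by one and prove that the number of disjuncts stays bounded independently of $\ell$. This works for components of any bounded size in which all variables after the first have the same quantifier. It extends the algorithm of~\cite{FGHSO23} for components of the form $\exists^{\le1}\forall^*$.

We complete the picture by determining how much alternation hardness requires at bounded treedepth. Besides the tower of height $O(\ell)$ from~\cite{CM18}, there is an algorithm whose tower has height $O(d)$ for treedepth $d$. We show that both heights are optimal up to a constant factor. The treedepth lower bound in~\cite{FGHSO23} needs one additional long clause that is not counted in the primal graph.

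After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:warmup} presents the addressing idea in its simplest form. Section~\ref{sec:three} proves the normal form with components of three variables, and Section~\ref{sec:two} gives the algorithm. Section~\ref{sec:measures} combines the two into the classification. Section~\ref{sec:tower} contains the bounds for treedepth and alternation.

\section{Preliminaries}
\label{sec:prelim}

We let $\exp^0(p):=p$ and $\exp^{h+1}(p):=2^{\exp^h(p)}$, and write $\log^{(h)}$ for the $h$-fold iterated binary logarithm.

\paragraph{QBF and games.} A QBF $F$ consists of a quantifier prefix and a CNF, its \emph{matrix}. Its size is $|F|$. A \emph{block} is a maximal run of equal quantifiers. We allow free variables and call $F$ \emph{closed} if it has none. Two formulas are \emph{equivalent} if they compute the same function of their free variables. Once these variables are fixed, $F$ defines a game. In the order of the prefix, Eve assigns the existential variables and Adam the universal ones, and Eve wins if the matrix is satisfied. The formula is true exactly if she has a winning strategy.

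\paragraph{Graphs of formulas.} The \emph{primal graph} has the variables as vertices, two of them being adjacent if they share a clause. When a set $H$ of variables is designated as a \emph{hub}, the \emph{components} of the formula are the connected components of the primal graph after deleting $H$. We write $P_3$ for the path on three vertices and $nG$ for $n$ disjoint copies of $G$. The \emph{treedepth} of a graph is the least number of levels of a rooted forest on its vertices in which every edge of the graph joins a vertex to one of its ancestors. Graph measures of a formula always refer to its primal graph.

\paragraph{Representations.} For OBDD and DNNF we refer to~\cite{DM02}. Models of an OBDD can be counted in polynomial time. We use one lower bound: there are 2-CNF formulas of size $O(m)$ all of whose DNNF have size $2^{\Omega(m)}$~\cite{BCMS14}.

\section{Warm-up: Addressing through the prefix}
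\label{sec:warmup}

We first show how a fixed matrix can check any one of many variables, depending only on where two quantifiers are placed. Let $X_1,\dots,X_n$ be disjoint nonempty sets of variables, called \emph{words}. Until Section~\ref{sec:tower}, the reader may think of words as single variables. For $b\in\{0,1\}$, let $[X_j=b]$ be the statement that all variables in $X_j$ have value $b$.

For every variable $x$ of a word, take new variables $y_x,y'_x$. Let $Y_j:=\{y_x\mid x\in X_j\}$ and $Y'_j:=\{y'_x\mid x\in X_j\}$, and define the CNF
\[
L_b(s,s'):=\bigwedge_x (s\lor [x=b]\lor y_x)\land(\neg s\lor s'\lor\neg y_x\lor y'_x)\land(\neg s'\lor\neg y'_x).
\]
With the hub $\{s,s'\}$, its components are the paths $x,y_x,y'_x$.

\begin{lemma}\label{lem:lookup}
For every $j$, the statement $[X_j=b]$ is equivalent to
\[
\exists Y_1\dots Y_j\;\forall s\;\exists Y_{j+1}\dots Y_n\,Y'_n\dots Y'_j\;\forall s'\;\exists Y'_{j-1}\dots Y'_1\;\;L_b(s,s').
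\]
\end{lemma}
\begin{proof}
Suppose that $[X_j=b]$ holds. For $x\in X_i$, Eve sets $(y_x,y'_x)$ to $(1,\neg s')$ if $i<j$, to $(0,0)$ if $i=j$, and to $(\neg s,0)$ if $i>j$. This respects the prefix and satisfies all clauses.

If some $x\in X_j$ differs from $b$, Adam plays $s:=y_x$ and $s':=y'_x$. The first clause for $x$ then requires $y_x=1$, the second requires $y'_x=1$, and the third fails.
\end{proof}

In the next section, $s$ and $s'$ will be tied to universal variables at positions that are chosen during the game. Only Eve can be allowed to make these ties, because Adam would win by tying the same hub variable twice. The difficulty is to force her to make the tie that he wants.

\section{Components with three variables}
\label{sec:three}

This section proves the following normal form.

\begin{theorem}\label{thm:normal}
There are a constant $k_0$ and a polynomial time algorithm that, given a CNF $F$, computes an equivalent QBF of size $O(|F|^2)$ with a hub of at most $k_0$ variables whose components are paths on at most three vertices.
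\end{theorem}

Since the two formulas are equivalent, any prefix can be put in front of both. So the theorem holds for QBF as input as well.

By adding existential variables, we may assume that $F=C_1\land\dots\land C_m$ with three literals per clause, repetitions allowed. For later use we allow a little more: every $C_a$ may be a disjunction of three statements $[X=b]$ about disjoint words. The QBF will have $O(m^2)$ blocks however large the words are. Every variable of $F$ will lie outside the hub, in a component containing no other variable of $F$.

\subsection{Definitions}

\paragraph{Boards.} A \emph{board} is a family of disjoint nonempty sets of variables, each declared to be a \emph{word} or a \emph{cell}. The cells are linearly ordered and partitioned into \emph{tracks}. The \emph{tail} of a cell $\mu$ consists of $\mu$ and all later cells of its track. Under an assignment, a cell is \emph{full} if all its variables are $1$ and \emph{empty} if all are $0$. A \emph{node} is a cell or an additional symbol $\rho$, the root.

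\paragraph{Tests.} Tests are built with binary $\land$ and $\lor$ from the three operators below. Under an assignment to the board, a test may hold \emph{weakly} or \emph{strongly} at a node $\nu$. In both senses, $\land$ and $\lor$ have their usual meaning.
\begin{itemize}
\item $\val(\pi,b)$, where $\pi$ maps nodes to words. It holds in both senses if $[\pi(\nu)=b]$.
\item $\full(T,\pi)$, where $\pi$ maps nodes to cells of the track $T$. It holds weakly if $\pi(\nu)$ is full, and strongly if every cell in the tail of $\pi(\nu)$ is full.
\item $\rd(T,\pi,\theta)$, where $\pi$ maps nodes to cells of $T$ and $\theta$ is a test in which $T$ does not occur. It holds weakly if $\theta$ holds weakly at every full cell in the tail of $\pi(\nu)$. It holds strongly if all cells of this tail are empty, or if one is full, the others are empty, and $\theta$ holds strongly at the full one.
\end{itemize}
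The \emph{size} of a test is its number of operators and connectives. The maps $\pi$ are not counted. We give every occurrence of $\full$ and $\rd$ one \emph{probe} and every occurrence of $\val$ two, and let $I$ be the set of probes. We assume that each cell $\mu$ consists of one variable $e_{\mu,i}$ for every $i\in I$.

\subsection{From tests to formulas}

\begin{lemma}\label{lem:tests}
Given a test $\theta$ of constant size, one can construct in polynomial time a QBF $V$ whose free variables are those of the board and such that
\[
\theta\text{ holds strongly at }\rho\;\Longrightarrow\; V\text{ is true}\;\Longrightarrow\;\theta\text{ holds weakly at }\rho.
\]
The size of $V$ is linear in the number of variables of the board. It has a hub of constant size whose components are paths on at most three vertices.
\end{lemma}
\begin{proof}
The prefix has three parts. The first contains a \emph{selector} variable for every connective of $\theta$, in top-down order. It is universal for $\land$ and existential for $\lor$, and chooses one of the two subtests. The selectors thus determine a branch of the syntax tree that ends in $\val$ or $\full$. The operators on this branch are \emph{active}. No two active operators use the same track.

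The second part starts with $\exists Y_1\dots\exists Y_n\exists Y'_n\dots\exists Y'_1$ for the words, as in Section~\ref{sec:warmup}. It continues with $\exists Y_\mu$, where $Y_\mu=\{y_{\mu,j}\mid j\in I\}$, for all cells $\mu$ in \emph{decreasing} order. For every node $\nu$ and every probe $i$ of an operator with map $\pi$, we insert $\forall z_{\nu,i}$ directly after the set $Y$ of the target $\pi(\nu)$. For the second probe of a $\val$ operator we insert it after the set $Y'$ of the target instead. The third part is $\exists s_i$ for all $i\in I$.

Every operator contributes the following constraints. By adding selector literals, we impose them only when the operator is active.
\begin{enumerate}
\item[(a)] For $\val(\pi,b)$ with probes $i,i'$: the formula $L_b(s_i,s_{i'})$.
\item[(b)] For $\full(T,\pi)$ with probe $i$: the clauses $s_i\lor e_{\mu,j}\lor y_{\mu,j}$ and $\neg s_i\lor\neg y_{\mu,j}$ for all $\mu\in T$, $j\in I$.
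\item[(c)] For $\rd(T,\pi,\theta')$ with probe $i$: the clauses $s_i\lor\neg e_{\mu,j}\lor y_{\mu,j}$ for all $\mu\in T$, $j\in I$.
\item[(d)] For every probe $j$ of the operator: if there is no $\rd$ above the operator, the constraint $s_j\leftrightarrow z_{\rho,j}$. Otherwise let the nearest $\rd$ above it have track $T$ and probe $i$, and take
\[
(s_i\land y_{\mu,j})\rightarrow(s_j\leftrightarrow z_{\mu,j})\qquad\text{for all }\mu\in T.
\]
\end{enumerate}
The hub consists of the selectors and all $s_i$ and $z_{\rho,i}$. Every edge outside the hub lies on a path $x,y_x,y'_x$ or on a path $e_{\mu,j},y_{\mu,j},z_{\mu,j}$.

\medskip
Assume first that $\theta$ does not hold weakly at $\rho$. While the selectors are played, Adam maintains a node at which the current subtest does not hold weakly. At $\land$ he selects a failing side, and at $\lor$ both sides fail. At $\rd$ he moves to a full cell of the tail at which the subtest fails. This assigns a node to every active operator.

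Consider an active operator with node $\nu$. If it is a $\rd$ with probe $i$ and Adam moved to the cell $\mu$, he plays $z_{\nu,i}:=\bigwedge_j y_{\mu,j}$. He can do so because $\mu$ is in the tail of $\pi(\nu)$, so $Y_\mu$ precedes $z_{\nu,i}$. If it is a $\full$ with probe $i$, he picks $j$ with $e_{\pi(\nu),j}=0$ and plays $z_{\nu,i}:=y_{\pi(\nu),j}$. If it is a $\val$, he plays $z_{\nu,i},z_{\nu,i'}$ as he plays $s,s'$ in Lemma~\ref{lem:lookup}.

Suppose that the matrix is satisfied. We claim that $s_i=z_{\nu,i}$ for every probe $i$ of an active operator with node $\nu$. For the topmost operator this is (d). If it is true for a $\rd$ at which Adam moved to $\mu$, then $s_i=\bigwedge_j y_{\mu,j}$. As $\mu$ is full, (c) forces $s_i=1$ and hence $y_{\mu,j}=1$ for all $j$. Now (d) gives the claim for the next operator. At the last operator, the claim contradicts (a) or (b). So Adam wins.

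\medskip
Now assume that $\theta$ holds strongly at $\rho$. Eve maintains a node at which the current subtest holds strongly. At a $\rd$ she moves to the unique full cell of the tail. If the whole tail is empty, the operators below get no node. She commits to playing $s_i:=z_{\nu,i}$ for the probes of an active operator with node $\nu$, and $s_i:=0$ for all other probes.

Consider an active operator with track $T$ and probe $i$. Call $\mu\in T$ \emph{exposed} if the operator has a node $\nu$ and $\mu$ is in the tail of $\pi(\nu)$. If $\mu$ is not exposed, Eve knows the future value of $s_i$ when she plays $Y_\mu$. She sets $y_{\mu,j}:=\neg s_i$, which satisfies the clauses (b) or (c) for $\mu$ and falsifies the premises of (d) for $\mu$. On exposed cells she plays $y_{\mu,j}:=0$ for a $\full$ operator, which satisfies (b) because these cells are full. For a $\rd$ operator she plays $y_{\mu,j}:=e_{\mu,j}$, which satisfies (c). A premise of (d) can then hold only for the unique full cell of the tail. This cell is the node of the next operator, so (d) is satisfied.

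Finally, for an active $\val$ with a node she follows Lemma~\ref{lem:lookup}. If it has no node, then $s_i=s_{i'}=0$ and she sets all $y_x$ to $1$. So Eve wins.
\end{proof}

\subsection{The relay}

We now prove Theorem~\ref{thm:normal}. A \emph{message} is a pair $(a,\chi)$ of an address $a\in\{1,\dots,m\}$ and a \emph{channel} $\chi\in\{0,1\}$. The game has $m$ rounds. In round $a$, Adam may issue a message with address $a$. In every round Eve has to write down the most recent message, and after the last round this message is checked. The message $(a,\chi)$ asserts that $C_a$ is true and that Eve behaved correctly in round $a-1$ on the other channel. So if she drops a message, Adam issues a new one that accuses her of doing so. The last round is checked directly.

\paragraph{The board.} There is a cell $(h,a,\chi,b)$ for every $0\le h\le m$, every message $(a,\chi)$ and every $b\in\{0,1\}$. Cells are ordered lexicographically, and $(h,a,\chi,b)$ belongs to the track $T(\chi,h\bmod 2,b)$. So there are eight tracks.

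We define a prefix $R$. It starts by quantifying existentially two variables $o_0,o_1$ and the cells with $h=0$. Then, for $h=1,\dots,m$, round $h$ is
\[
\forall r_h\,\forall c_h\;\exists E_{h,1}\,\forall u_{h,1}\;\dots\;\exists E_{h,m}\,\forall u_{h,m},
\]
where $E_{h,a}$ is the union of the four cells $(h,a,\chi,b)$. Adam \emph{issues} $(h,\chi)$ by playing $r_h=1$ and $c_h=\chi$. Eve \emph{writes} $(a,\chi)$ in round $h$ if both cells $(h,a,\chi,0)$ and $(h,a,\chi,1)$ are full. The words of the board are those of $F$ and the single variables $o_0,o_1,r_h,c_h,u_{h,a}$.

\paragraph{The test.} Unit clauses will force $o_0=0$ and $o_1=1$. By pointing to $o_0$ or $o_1$, a $\val$ operator can then express any property of the current node. Hence a test of constant size can distinguish a constant number of cases depending on the node, and in each case its targets may depend on the node arbitrarily. We therefore describe tests by naming their targets.

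Let $\Scan(h,\chi,\theta)$ be the disjunction over $b\in\{0,1\}$ of the $\rd$ operators with target $(h,1,\chi,b)$ and subtest $\theta$. For $h\ge1$, define
\begin{align*}
\Shown(h,a,\chi):={}&\bigvee_{b\in\{0,1\}}\big([u_{h,a}=b]\land\full(h,a,\chi,b)\big),\\
\Rule(h,\chi):={}&\big([r_h=1]\land([c_h=1-\chi]\lor\Shown(h,h,\chi))\big)\\
&\lor\big([r_h=0]\land\Scan(h-1,\chi,\Next)\big),
\end{align*}
and let $\Rule(0,\chi)$ be true. At a cell $(h',a,\chi,b)$, the test $\Next$ is $\Shown(h'+1,a,\chi)$ if $h'<m$ and true otherwise, and the test $\Claim$ is $C_a\land\Rule(a-1,1-\chi)$. We call the latter the \emph{claim} of the message $(a,\chi)$. Our test is
\[
\theta:=\bigwedge_{\chi\in\{0,1\}}\Rule(m,\chi)\land\Scan(m,\chi,\Claim).
\]
The only case distinctions concern the signs in $C_a$, the parity of $a$, and whether $a=1$ or $h'=m$. So $\theta$ has constant size. Below a $\rd$ on $T(\chi,p,b)$, the test $\Next$ only needs tracks of parity $1-p$, and $\Claim$ only needs tracks of channel $1-\chi$. So $\theta$ is well formed.

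Let $V$ be the formula from Lemma~\ref{lem:tests}. We output $R\,(\neg o_0\land o_1\land V)$, with the quantifiers of $V$ moved directly behind $R$. The board has $O(m^2)$ words and cells, so the size, the number of blocks and the components are as claimed. By Lemma~\ref{lem:tests}, the next two lemmas show that the output is equivalent to $F$. In both we fix an assignment to the variables of $F$ and assume $o_0=0$, $o_1=1$.

\begin{lemma}
If $F$ is false, Adam can play $R$ so that $\theta$ does not hold weakly at $\rho$.
\end{lemma}
\begin{proof}
In this proof, a test \emph{fails} if it does not hold weakly. If Eve writes $(a,\chi)$ in round $h$ and $\theta'$ fails at both of the corresponding cells, then $\Scan(h,\chi,\theta')$ fails.

Let $C_j$ be false. In round $j$, Adam issues $(j,0)$. In every round $h\ge j$ he has a current message $(a,\chi)$ with two properties. First, its claim fails, whatever is played later. Second, either he issued it in round $h$, or Eve wrote it in round $h-1$ and $r_h=0$.

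If Eve writes the message in round $h$, he keeps it and plays $r_{h+1}=0$. Otherwise some cell $(h,a,\chi,b)$ is not full, and he plays $u_{h,a}:=b$. Then $\Shown(h,a,\chi)$ fails, and by the second property so does $\Rule(h,\chi)$, whatever is played later. If $h<m$, he next issues $(h+1,1-\chi)$, whose claim contains this rule.

After round $m$, either $\Rule(m,\chi)$ fails, or Eve has written a message whose claim fails, so that $\Scan(m,\chi,\Claim)$ fails.
\end{proof}

\begin{lemma}
If $F$ is true, Eve can play $R$ so that $\theta$ holds strongly at $\rho$.
\end{lemma}
\begin{proof}
Eve keeps a \emph{default} for each track, which is either empty or full and is initially empty. Suppose that in round $h$ the most recently issued message is $(a,\chi)$. On the two tracks $T(\chi,h\bmod2,\cdot)$, she makes the cells of this round with address less than $a$ empty and those with address $a$ full. When Adam answers $u_{h,a}=b$, she sets the default of $T(\chi,h\bmod 2,b)$ to full and that of $T(\chi,h\bmod2,1-b)$ to empty. Every other cell gets the current default of its track. At all times, at least one of any two tracks $T(\chi,p,0)$, $T(\chi,p,1)$ has default empty.

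Suppose that she writes nothing on channel $\chi$ in rounds $h+2,h+4,\dots$. Then the following holds.
\begin{itemize}
\item If she writes $(a,\chi)$ in round $h$, then $\Shown(h,a,\chi)$ holds strongly. Moreover, in the tail of $(h,1,\chi,1-u_{h,a})$ the cell of round $h$ and address $a$ is full and all others are empty.
\item If she writes nothing on channel $\chi$ in round $h$, then for some $b$ all cells in the tail of $(h,1,\chi,b)$ are empty.
\end{itemize}
We deduce that $\Rule(h,\chi)$ holds strongly whenever she writes nothing on channel $\chi$ after round $h$. Indeed, for $h\ge1$ the two statements then apply to both $h$ and $h-1$. If $r_h=1$, then either $c_h=1-\chi$ or she writes $(h,\chi)$. If $r_h=0$, then one side of the scan finds either nothing or just the message of round $h-1$, which she writes again in round $h$.

In particular, $\Rule(m,\chi)$ holds strongly for both channels. If she writes nothing on $\chi$ in round $m$, so does $\Scan(m,\chi,\Claim)$. Otherwise one side of this scan finds just the last message $(a,\chi)$. The clause $C_a$ is true, and she has written nothing on channel $1-\chi$ after round $a-1$. So the claim of the message holds strongly.
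\end{proof}

This completes the proof of Theorem~\ref{thm:normal}.

\section{Components with two variables}
\label{sec:two}

We now show that the third variable in Theorem~\ref{thm:normal} is needed. Call a component \emph{uniform} if all its variables, except possibly the first in the prefix, have the same quantifier. In a closed formula, every component with at most two variables is uniform.

\begin{theorem}\label{thm:algo}
There are a computable function $f$ and an algorithm that, given a closed QBF $F$ and a hub of size $k$ whose components are uniform and have at most $c$ variables, evaluates $F$ in time $f(k,c)|F|$.
\end{theorem}

The function $f$ that we obtain grows very fast, and we make no attempt to optimize it.

\subsection{Components that end in universal variables}

We first deal with components whose quantifiers form a pattern $\exists\forall^m$. The pattern $\forall^m$ is included by adding a dummy variable. Two such components have the same \emph{kind} if the order-preserving bijection between them maps the clauses of one to the clauses of the other. Fichte et al.~\cite[Theorem VI.4]{FGHSO23} base their algorithm on a reduction rule of the following form. We include a proof, since our formulas contain other components too.

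\begin{lemma}\label{lem:kernel}
Among the components of one kind with pattern $\exists\forall^m$, keep the $2^{m+1}$ whose existential variables come first. Deleting the others, together with their clauses, gives an equivalent formula.
\end{lemma}
\begin{proof}
Deleting clauses can only help Eve. Conversely, suppose that some component is deleted and that she wins the reduced game. She plays it on the side and copies all moves between the two games, with the following exception.

For each $a\in\{0,1\}$, take a complete binary tree of depth $m$. Each of the first $2^m$ kept components in which she plays $a$ puts a token on its root. A subtree is \emph{saturated} if it contains as many tokens as leaves. When Adam plays $b$ in a component with a token, the token moves to the $b$-child, unless that subtree is saturated, in which case it moves to the other child. Eve uses the direction of the token as Adam's move in the side game.

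No subtree ever has more tokens than leaves, so the tokens end on distinct leaves, and all leaves of a saturated subtree end up occupied. Thus the sequence that Adam really plays in a component with a token leads to an occupied leaf: either the token follows it throughout, or the sequence enters a saturated subtree. Before any deleted component starts, Eve has played some value $a$ at least $2^m$ times, so the whole tree of $a$ is saturated. She plays $a$ in all deleted components.

The hub has the same values in both games, and every assignment of a real component of this kind occurs in a kept component of the side game. So all clauses are satisfied.
\end{proof}

The number of kinds is bounded in terms of $k$ and $c$. We apply the lemma to all kinds and then move the kept components into the hub $H$, whose size remains bounded. From now on, \emph{every universal variable outside the hub is the first of its component}.

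\subsection{Eliminating the quantifiers}

\paragraph{Boxes.} A \emph{group} is a component or a single hub variable. A \emph{box} is a conjunction of Boolean functions, one for each group, called its \emph{factors}. The matrix is the disjunction of $K\le2^{|H|}$ boxes $B_1,\dots,B_K$, one for each assignment of the hub that satisfies the clauses inside the hub.

We maintain a list of boxes and eliminate the variables from the innermost to the outermost. For $\exists v$, we project $v$ out of its factor in every box. For $\forall v$, the variable $v$ is the last remaining one of its group, so its factor is $0$, $1$, $v$ or $\neg v$. Boxes with factor $1$ stay in the list. All other boxes are \emph{consumed}: they leave the list, and for each pair $\neg v\land B$, $v\land B'$ of them we add the box $B\land B'$. We also drop a box when a completely eliminated group leaves the factor $0$. By distributivity, every step is correct, and $F$ is true exactly if the final list is nonempty.

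\begin{lemma}\label{lem:count}
The total number of boxes that ever enter the list is bounded by a computable function of $K$ and $c$.
\end{lemma}

Theorem~\ref{thm:algo} follows, since creating a box takes linear time, and apart from this each step takes constant time per box. To prove the lemma, we record how the boxes were built.

\paragraph{Trees and types.} The \emph{tree} of $B_\tau$ is a leaf $\tau$. A box created when we eliminate the variable at position $t$ of the prefix gets a tree with root label $t$. Its two children are the trees of the two consumed boxes. Existential steps do not change the trees. Labels increase away from the root, and a tree that has left the list never returns.

A \emph{query} $G$ of length $r$ consists of positions $t_1<\dots<t_r$ of existential variables and a map $S$ from $\{0,1\}^r$ to subsets of $\{1,\dots,K\}$. For $r>0$, let $G_a$ be the query obtained by removing $t_1$ and fixing the first argument of $S$ to $a$. We define recursively when a tree $p$ \emph{accepts} $G$.
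\begin{enumerate}
\item[(A)] If $r=0$ and $p$ is a leaf $\tau$, then $p$ accepts if $\tau\in S()$.
\item[(B)] If $p$ has root label $t$, and $r=0$ or $t<t_1$, then $p$ accepts if both children accept $G$.
\item[(C)] Otherwise, $p$ accepts if it accepts $G_0$ or $G_1$.
\end{enumerate}
Rules (B) and (C) mirror conjunction and projection. So an induction over the steps gives the following. Consider a group in which only existential variables have been eliminated, and an assignment $\alpha$ to its remaining variables. Form the query with the positions of the eliminated variables, where $S(\beta)$ is the set of $\tau$ such that $\alpha\cup\beta$ satisfies the factor of $B_\tau$. Then $\alpha$ satisfies the factor of a current box exactly if its tree accepts this query.

Let $\type_r(p)$ be the set of queries of length at most $r$ that $p$ accepts. By the above, whether a box is consumed in a given step depends only on the $\type_c$ of its tree.

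\begin{observation}\label{obs:types}
Let $p$ be a tree created by the algorithm, with children $q_0,q_1$.
\begin{enumerate}
\item[(i)] $\type_r(p)\subseteq\type_r(q_0)\cap\type_r(q_1)$ for every $r$.
\item[(ii)] $\type_c(p)$ is a proper subset of both $\type_c(q_0)$ and $\type_c(q_1)$.
\item[(iii)] If $\type_r(p)=\type_r(q_b)$ for some $b$, then $\type_{r+1}(p)=\type_{r+1}(q_0)\cap\type_{r+1}(q_1)$.
\end{enumerate}
\end{observation}
\begin{proof}
If rule (C) applies to $p$ and $G$, it also applies to the children of $p$ and $G$, because labels increase away from the root. So (i) follows by induction on the length of the query.

For (ii), consider the two queries for $v=0$ and $v=1$ in the step that creates $p$. Each child accepts exactly one of them, and not the same one. By (i), $p$ accepts neither.

For (iii), let both children accept a query $G$ of length at most $r+1$. If (B) applies to $p$, then $p$ accepts $G$. If (C) applies, then $q_b$ accepts some $G_a$. This query has length at most $r$, so $p$ accepts $G_a$ and hence $G$.
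\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call a set $\calD$ of trees that occur in the run \emph{closed} if it contains the children of its members. For $r=c,c-1,\dots,0$, we construct a computable function $f_r$ such that every closed set with at most $N$ values of $\type_r$ has at most $f_r(N)$ members. This suffices, because $\type_0$ depends only on the set of leaves, so the whole run has at most $f_0(2^K)$ trees. In both cases below, list the types occurring in $\calD$ as $\vartheta_1,\vartheta_2,\dots$ so that every type precedes its proper subsets.

Let $r=c$. Consider the $0/1$ vector that records which $\vartheta_i$ are types of members of $\calD$ in the current list. A step that creates no member of $\calD$ increases no entry. Now take a step that creates a member of $\calD$, and let $\vartheta_i$ be the first type of a member of $\calD$ that it consumes. All trees of this type leave the list. By Observation~\ref{obs:types}(ii), all new members of $\calD$ have later types. So the vector decreases lexicographically. Hence at most $2^N$ steps create members of $\calD$. We start with at most $K$ members, and each such step raises their number from $M$ to at most $M+M^2$. This defines $f_c$.

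Let $r<c$, and let $\calD_i$ consist of the members with type among $\vartheta_1,\dots,\vartheta_i$. These sets are closed by (i), and $\calD_0=\emptyset$. Call $p\in\calD_i$ \emph{basic} if it is a leaf or both its children lie in $\calD_{i-1}$. Since a pair of trees is combined at most once, there are at most $K+|\calD_{i-1}|^2$ basic trees. A tree in $\calD_i$ that is not basic has a child of type $\vartheta_i$, so by (i) it has type $\vartheta_i$ itself, and (iii) applies. By induction on the height, the $\type_{r+1}$ of every member of $\calD_i$ is therefore an intersection of such types of basic trees. It follows that
\[
|\calD_i|\le f_{r+1}\big(2^{K+|\calD_{i-1}|^2}\big).
\]
Iterating this bound $N$ times defines $f_r$.
\end{proof}

\begin{corollary}\label{cor:obdd}
For every fixed $k$ there is a polynomial time algorithm that, given a QBF with free variables and a hub of size $k$ whose components have at most two variables, computes an equivalent OBDD.
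\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:kernel} to the components without free variables, and enlarge the hub as before. After substituting any values for the free variables, every universal variable is the first of its group. So the elimination procedure applies.

We run it while storing only the list of trees. A group influences this list only once, when its last remaining quantified variable is eliminated, or at the very beginning if it has none. At that moment we read its free variables and compute the new list from the old one by evaluating queries. Thus every free variable is read once, in a fixed order. By Lemma~\ref{lem:count}, a list consists of a bounded number of trees of bounded size, with labels at most $|F|$. So there are polynomially many lists, and the reachable states of the procedure form the OBDD.
\end{proof}

\section{The classification of graph width measures}
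\label{sec:measures}

A \emph{width measure} is a function $p$ from graphs to natural numbers, invariant under isomorphism, for which there is a nondecreasing function $g$ with
\[
p(G-v)\le p(G)\le g(p(G-v))
\]
for all graphs $G$ and vertices $v$. Table~\ref{tab:measures} gives examples. The definition excludes measures that depend on the prefix, and those that a single vertex can make unbounded, such as the feedback edge number.

\begin{theorem}\label{thm:dichotomy}
Let $p$ be a width measure.
\begin{enumerate}
\item[(i)] Suppose that $p$ is unbounded on each of the four families $nP_3$, $nK_3$, $K_n$ and $K_{n,n}$. Then closed QBF of measure at most $k$ can be evaluated in time $f(k)|F|$, where $f$ is computable if $p$ is. For every fixed $k$, QBF of measure at most $k$ can be compiled into OBDD, and their models counted, in polynomial time.
\item[(ii)] Otherwise there is a constant $k$ such that evaluating closed QBF of measure at most $k$ is PSPACE-complete. Moreover, there are QBF of measure at most $k$ with $n$ variables and size polynomial in $n$ all of whose DNNF have size $2^{\Omega(\sqrt n)}$.
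\end{enumerate}
\end{theorem}
\begin{proof}
For (i), we show that a graph with $p(G)\le k$ contains only a bounded number of vertex-disjoint copies of $P_3$ as subgraphs. Order such copies, and color each pair by the ordered graph that its six vertices induce. If there are many copies, Ramsey's theorem gives a large subfamily in which all pairs have the same color. If this color has no edge between the two copies, we get an induced $nP_3$ or $nK_3$ with $n$ large. Otherwise the first and the second half of the subfamily contain the two sides of a large complete bipartite subgraph. Applying Ramsey's theorem to both sides gives a large induced $K_n$ or $K_{n,n}$. Each outcome contradicts $p(G)\le k$.

Now greedily find a maximal family of disjoint copies of $P_3$, and take its vertices as the hub. The hub has bounded size and its components have at most two vertices. So Theorem~\ref{thm:algo} and Corollary~\ref{cor:obdd} apply.

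For (ii), let $p$ be bounded on one of the four families, and apply Theorem~\ref{thm:normal} to a given formula. The graph formed by the components is a subgraph of a member $G$ of that family with linearly many vertices. Add an existential hub variable $o$ with the unit clause $o$. Add the missing vertices of $G$ as existential variables, and a clause $o\lor x\lor y$ for every edge $xy$ of $G$. The formula stays equivalent, and its primal graph is $G$ with at most $k_0+1$ additional vertices. So its measure is bounded by a constant. Starting from arbitrary closed QBF gives PSPACE-hardness. Starting from the formulas of~\cite{BCMS14} gives the bound for DNNF.
\end{proof}

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
\bf Measure & \bf Bounded on & \bf Evaluation\\\hline
vertex cover number & none & FPT\\
deletion distance to maximum degree $1$ & none & FPT\\\hline
deletion distance to components of size $\le3$ & $nP_3$ & PSPACE-complete\\
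deletion distance to linear or star forests & $nP_3$ & PSPACE-complete\\
vertex integrity, treedepth & $nP_3$ & PSPACE-complete\\
feedback vertex number & $nP_3$ & PSPACE-complete\\
pathwidth, treewidth~\cite{AO14} & $nP_3$ & PSPACE-complete\\
deletion distance to cluster graphs & $nK_3$ & PSPACE-complete\\\hline
\end{tabular}
\caption{Instances of Theorem~\ref{thm:dichotomy}. The middle column refers to its four families. Completeness holds at a constant value of the measure.}
\label{tab:measures}
\end{table}

\section{Treedepth versus alternation}
\label{sec:tower}

The formulas of Theorem~\ref{thm:normal} have many blocks. In this section we determine how the treedepth $d$ and the number $\ell$ of blocks trade off. Treewidth is less than treedepth, so closed formulas can be evaluated in time $\exp^{O(\ell)}(d)\,|F|$ by~\cite{Chen04,CM18}.

\subsection{Exchanging the two parameters}

The pruning technique for trees of bounded height, see~\cite{GH15}, gives a second bound.

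\begin{proposition}\label{prop:upper}
Closed QBF of treedepth $d$ with $\ell$ blocks can be evaluated in time $\exp^{O(d)}(\ell)\,|F|^{O(1)}$.
\end{proposition}
\begin{proof}
Compute a forest witnessing the treedepth in time $2^{O(d^2)}|F|$~\cite{RRSS14}. Call two sibling subtrees, or two whole trees, \emph{twins} if a block-preserving bijection of their variables maps the clauses meeting one to the clauses meeting the other. Among twins with $m$ variables each, we may delete all but $2^m$.

To see this, reorder each block so that corresponding variables of the twins are consecutive. Eve plays the reduced game on the side, choosing Adam's moves in the kept twins herself. After the first $i$ variables of the twins, she maintains for every sequence $\sigma$ of values of the universal ones a set $A_\sigma$ of $2^{m-i}$ kept twins that have one common assignment extending $\sigma$. At a universal variable she splits each set into halves. At an existential variable she retains a half of each set that received the same value, and plays this value in every real twin with history $\sigma$. In the end, every real twin agrees with a twin of the side game, so she wins.

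We prune bottom-up. If the subtrees on one level have at most $m$ variables, they form at most $m\,\ell^m\,2^{4^{m+d}}$ classes of twins. So each level costs a constant number of exponentials. We evaluate the remaining formula by brute force.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:tower}
There is a constant $\gamma$ such that, unless $\mathsf P=\mathsf{NP}$, the following holds for every $h\ge1$.
\begin{enumerate}
\item[(i)] QBF with at most $\gamma h$ blocks cannot be evaluated in time $\exp^h(d)\,|F|^{O(1)}$.
\item[(ii)] QBF of treedepth at most $\gamma h$ cannot be evaluated in time $\exp^h(\ell)\,|F|^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from satisfiability of a 3-CNF with $m$ clauses, where $m$ is large compared to $h$. As in~\cite{PV06,FHP20,FGHSO23}, we repeatedly replace a string by the name of one of its positions. Let $q:=h+3$, $n_1:=\lceil\log m\rceil$ and $n_{j+1}:=\lceil\log n_j\rceil$. A \emph{string of level $j$} is a tuple of $n_j$ variables or constants. Give the clauses distinct names in $\{0,1\}^{n_1}$. Through a fixed surjection, let every $w\in\{0,1\}^{n_{j+1}}$ name a position in the strings $Z$ of level $j$, and write $Z[w]$ for the entry at this position. On every level $j$, Adam chooses one string $P^j$.

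We define two gadgets by mutual recursion, using fresh variables for every copy. A \emph{comparator} for a string $Z$ of level $j$ has a flag $f_Z$, intended to say that $Z=P^j$. For $j<q$, a \emph{reader} for $Z$ has a variable $b_Z$ and, for each constant string $w$ of level $j+1$, a comparator for $w$ and the constraint $f_w\rightarrow(b_Z\leftrightarrow Z[w])$. Every $P^j$ with $j<q$ gets one global reader. For $j<q$, a comparator for $Z$ consists of a reader for $Z$, a string $W$ of new variables of level $j+1$, a comparator for $W$, and the constraint
\begin{equation}\label{eq:differ}
(\neg f_Z\land f_W)\rightarrow(b_Z\ne b_{P^j}).
\end{equation}
On level $q$, it consists of the constraints
\begin{equation}\label{eq:base}
(Z=w\land P^q=w)\rightarrow f_Z\qquad\text{for all }w\in\{0,1\}^{n_q}.
\end{equation}
Finally, take the clause $t_1\lor t_2\lor t_3$ on new variables. For the $i$-th literal $\lambda$ of the clause named $w$, add a comparator for $w$ and the constraint $(f_w\land t_i)\rightarrow\lambda$. The prefix is $\exists X\,\forall P^1\exists A_1\dots\forall P^q\exists A_q$, where $X$ contains the original variables. The set $A_j$ contains the flags of level $j$, the strings $W$ of level $j+1$ and the variables $b_Z$ for strings of level $j-1$. The $t_i$ belong to $A_1$. For fixed $h$, the formula has polynomial size.

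If the assignment to $X$ satisfies the 3-CNF, Eve lets the $t_i$ select a true literal of the clause named by $P^1$, if there is such a clause, and sets them to $1$ otherwise. She sets all flags as intended and $b_Z:=Z[P^{j+1}]$. Whenever $Z\ne P^j$, she lets $W$ name a position where they differ. This satisfies all constraints.

Otherwise Adam names a false clause with $P^1$. To avoid losing, Eve must then \emph{lie} on level $1$, that is, set $f_Z=0$ in a comparator with $Z=P^1$. If she lies about $Z$ on level $j<q$, Adam plays $P^{j+1}:=W$ for the string $W$ of that comparator. Without a lie on level $j+1$ we would get $f_W=1$ and $b_Z=b_{P^j}$, contradicting~\eqref{eq:differ}. A lie on level $q$ contradicts~\eqref{eq:base}. So the reduction is correct.

To bound the treedepth, first delete $t_1,t_2,t_3$, all $b_{P^j}$ and $P^q$. Consider a comparator of level $j<q$ together with the variables of its string $Z$. After deleting $f_Z$ and $b_Z$, and then at most one variable of $Z$ in each remaining connected part, we are left with separate comparators of level $j+1$. The variables of $X$ and of $P^1,\dots,P^{q-1}$ are only adjacent to flags of their own comparators. So the treedepth is $O(q+n_q)$, which is at most $\log^{(h)}m$ for large $m$. There are $2q+1$ blocks and $\exp^h(d)\le m$. This proves (i).

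For (ii), give every comparator of level $q$ its own innermost existential variables $p_w$, and replace the condition $P^q=w$ in~\eqref{eq:base} by $p_w$. Let $X_w$ be the word formed by all copies of $p_w$, and add the global constraints $(P^q=w)\rightarrow[X_w=1]$. This preserves the truth value. Now apply the construction of Section~\ref{sec:three} once to the conjunction of the global constraints, split into clauses of length three, and separately to the constraints of each comparator of level $q$.

The resulting formulas have disjoint sets of new quantified variables, so their prefixes can be merged block by block. The number of blocks is thus $2q+2^{O(n_q)}$, which is at most $\log^{(h)}m$ for large $m$. In the treedepth bound, we now delete the hub of the global formula instead of $P^q$. After deleting its flag and its own hub, every comparator of level $q$ falls into paths on at most five vertices. So the treedepth is $O(q)$, with an absolute constant, and $\exp^h(\ell)\le m$. This proves (ii).
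\end{proof}

\end{document}
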